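\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}[section]
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bW}{\mathbf W}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\ga}{\langle\gamma\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}

\begin{document}

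\title{On the Inviscid Limit for Stochastic Navier--Stokes Equations\\ with Transport Noise in Analytic Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Navier--Stokes equations with the no-slip condition are studied in bounded analytic domains of dimension two or three, under transport, stretching and additive noise of fixed intensity. For analytic data, the solutions converge almost surely to the solution of the stochastic Euler equations up to a positive stopping time independent of the viscosity $\nu$. No condition of Kato type is assumed, and the rate $\nu^{1/4}$ is exact whenever the limit slips along the wall.
\end{abstract}

\section{Introduction}

This paper concerns the limit $\nu\to0$ in the stochastic Navier--Stokes system
\begin{equation}\label{NS}
\begin{cases}
du=\big[\nu\Delta u-(u\cdot\nabla)u\big]dt-\big[(\xi_k\cdot\nabla)u+M_ku+g_k\big]\circ dW^k_t-\nabla d\pi,\\
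\dv u=0\ \text{ in }\cD,\qquad u=0\ \text{ on }\partial\cD,\qquad u(0)=\uin .
\end{cases}
\end{equation}
Here $\cD\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded domain, $W$ is a $d_1$-dimensional Wiener process, and the stochastic integral is that of Stratonovich. The vector fields $\xi_k,g_k$ and the matrix fields $M_k$ do not depend on $\nu$, and the $\xi_k$ are tangent to $\partial\cD$. The expected limit is the stochastic Euler system, in which $\nu=0$ and only the normal component of $u$ vanishes on the boundary.

Noise of this form models the action of unresolved scales on a fluid. The choice $M_k=0$ gives transport noise (see e.g.\ Mikulevicius--Rozovskii \cite{MR04}), the choice $M_k=(D\xi_k)^T$ gives the Lie transport of Holm \cite{Ho15}, and $\xi_k=0$ gives additive and linear multiplicative noise.

In the absence of noise, Kato \cite{Ka84} showed that the inviscid limit is equivalent to the vanishing of the dissipation in a thin boundary strip. Sammartino--Caflisch \cite{SC98} proved the limit for analytic data in a half space and short times. Other proofs and extensions are due to Maekawa \cite{Ma14}, Wang--Wang--Zhang \cite{WWZ17}, Nguyen--Nguyen \cite{NN18}, Kukavica--Vicol--Wang \cite{KVW20} and, in bounded planar domains, Bardos--Nguyen--Nguyen--Titi \cite{BNNT}.

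For \eqref{NS} the available theorems are conditional. Versions of Kato's criterion were given by Wang--Zhao \cite{WZ23} for fixed additive noise in the plane, and by Luongo \cite{Lu21} and Goodair--Crisan \cite{GC23} for noise that vanishes with $\nu$. The unconditional limits known to us concern modified problems: a slip condition in Cipriano--Torrecilla \cite{CT15}, and anisotropic viscosity in Goodair \cite{Go26a} and, with fast rotation, in Goodair--Sobczak \cite{GS26}. The stochastic Prandtl equation was solved in analytic classes by Wang--Zhao \cite{WZ24}. For transport noise in a bounded domain, even the local well-posedness of the limit equation is listed as open in \cite[\S1.2]{Go26a}. We know of no stochastic counterpart of the Sammartino--Caflisch convergence theorem, even for additive noise. Our purpose is to prove one for the whole class \eqref{NS}.

There are two obstacles. First, the pressure carries the noise to the wall, and solutions need not have two square integrable derivatives up to the boundary (Goodair \cite{Go26b}). We therefore differentiate only along fields tangent to $\partial\cD$, and let normal derivatives blow up. Such weighted estimates for SPDEs go back to Krylov \cite{Kr94}. We use the technique of Du--Tang \cite{DT09}, who obtained them without a solution formula by commuting the equation with $x\partial_x$ and reapplying the basic estimate. For conormal norms in inviscid limits see also \cite{MaR12,WWZ17}. In place of difference quotients we use the flows of the tangent fields and treat the flow times as complex parameters, following Angenent's parameter trick \cite{An90}.

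Second, transport noise displaces the domain of analyticity along a path of unbounded variation. We pull the equation back by the flow of the noise, as in Kunita \cite{Ku90}. This leaves a Stokes system in which the operator multiplying the time derivative is only H\"older continuous in time. The main new step is an estimate for that system, uniform in $\nu$, in norms having the scaling of the boundary layer. A Cauchy--Kovalevskaya argument then closes without any Prandtl expansion.

Section 2 contains the main results and two auxiliary lemmas. Section 3 treats the Stokes equation with a rough free term, and Section 4 the change of variables. In Section 5 we introduce spaces of power series and solve the Euler equation. Section 6 deals with the linear equation with variable coefficients. The main theorem is proved in Section 7.

\section{Main results}

Let $W$ be a Wiener process on a stochastic basis $(\Omega,\mathscr F,\{\mathscr F_t\},\mathbb P)$ satisfying the usual conditions. Repeated indices are summed. We write $Df$ for the Jacobian matrix, $f_{s,t}=f(t)-f(s)$, $\|\cdot\|$ for the norm of $L^2(\cD)$, and $(f,g)=\int_\cD f\cdot g\,dx$. Spaces are complexified when necessary, and $(\cdot,\cdot)$ stays bilinear.

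Let $H$ be the space of divergence free $L^2$ fields with zero normal trace, $P$ the orthogonal projection onto $H$, and $A=-P\Delta$ the Stokes operator. Put $H_n=H\cap H^n(\cD)$ and $V=H\cap H^1_0(\cD)$. We recall (see \cite{Te01}) that $P$ is bounded on each $H^n(\cD)$, that $\dom A=V\cap H^2(\cD)$ and $\dom A^{1/2}=V$, and that
\begin{equation}\label{trace}
\|f\|_{L^2(\partial\cD)}^2\le C\|f\|\,\|f\|_{H^1}.
\end{equation}

\begin{ass}\label{ass}
The boundary $\partial\cD$ is real analytic. The functions $\xi_k,M_k,g_k$ and $\uin$ are deterministic and real analytic near $\bar\cD$. Each $\xi_k$ is tangent to $\partial\cD$, and $\uin\in H$.
\end{ass}

Let $\rho$ solve $-\Delta\rho=1$ in $\cD$ with zero boundary values. By elliptic regularity and Hopf's lemma, $\rho$ is analytic near $\bar\cD$, comparable to the distance to $\partial\cD$, and $\nabla\rho\ne0$ on $\partial\cD$. Set
\[
B_ku=(\xi_k\cdot\nabla)u+M_ku,\qquad G_k(u)=P(B_ku+g_k).
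\]
The formal adjoint of $B_k$ is $B_k^*=-B_k+b_k$, where $b_k=M_k+M_k^T-(\dv\xi_k)I$.

\begin{defn}
Let $\tau$ be a bounded stopping time and $\nu>0$. An adapted process $u$, weakly continuous in $H$ and with paths in $L^2(0,\tau;V)$, is a \emph{Leray solution} on $[0,\tau]$ if for each $\varphi\in V$, almost surely for all $t\le\tau$,
\begin{align}
(u(t),\varphi)={}&(\uin,\varphi)-\int_0^t\Big[\nu(Du,D\varphi)+((u\cdot\nabla)u,\varphi)-\tfrac12(G_k(u),B_k^*\varphi)\Big]ds\notag\\
&-\int_0^t(G_k(u),\varphi)\,dW^k_s,\label{weak}\\
\|u(t)\|^2\le{}&\|\uin\|^2+\int_0^t\Big[(G_k(u),b_ku+g_k)-2\nu\|Du\|^2\Big]ds-2\int_0^t(G_k(u),u)\,dW^k_s.\label{energy}
\end{align}
An \emph{Euler solution} is an adapted process with paths in $C([0,\tau];H_3)$ satisfying \eqref{weak} with $\nu=0$.
\end{defn}

Throughout the paper we fix
\[
\alpha=\tfrac49,\qquad\sigma=\tfrac29,\qquad\beta=\alpha+\sigma=\tfrac23 ,
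\]
so that $\alpha+\beta>1$ and $\alpha>\beta-\frac14$. Let $\bW=(W,\mathbb W)$ be the Stratonovich rough path over $W$, and
\[
|\bW|_t=\sup_{0\le s<s'\le t}\frac{|W_{s,s'}|+|\mathbb W_{s,s'}|^{1/2}}{(s'-s)^\alpha}.
\]
Since $\alpha<1/2$, this process is continuous and starts at zero.

\begin{thm}\label{main}
Under Assumption \ref{ass} there are constants $T_0,\epsilon_0\in(0,1]$ and $C$, depending only on $\cD$, the coefficients and $\uin$, such that the following holds for the positive stopping time $\tau=T_0\wedge\inf\{t:|\bW|_t\ge\epsilon_0\}$.
\begin{enumerate}
\item[(i)] On $[0,\tau]$ there is a unique Euler solution $u^0$ and, for each $\nu\in(0,1]$, a unique Leray solution $u^\nu$.
\item[(ii)] These solutions have versions such that almost surely, for all $\nu\in(0,1]$ and $0<t\le\tau$,
\begin{gather}
\sum_{n=0}^3\big\|\rho^nD^n\big(u^\nu(t)-u^0(t)\big)\big\|\le C(\nu t)^{1/4},\label{upper}\\
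\|u^\nu(t)\|_{L^\infty}\le C,\qquad\|Du^\nu(t)\|\le C(\nu t)^{-1/4},\label{bounds}\\
\|u^\nu(t)-u^0(t)\|\ge C^{-1}(\nu t)^{1/4}\|u^0(t)\|^2_{L^2(\partial\cD)}.\label{lower}
\end{gather}
\end{enumerate}
\end{thm}

The proof also covers vanishing noise, the regime of \cite{GC23,Lu21}.

\begin{cor}\label{cor}
Let $\nu,\varepsilon\in(0,1]$, and let $u^{\nu,\varepsilon}$ be a Leray solution on $[0,T_0]$ with $\xi_k,M_k,g_k$ multiplied by $\varepsilon$. Let $\bar u$ be the deterministic Euler solution with datum $\uin$. Almost surely on the event $\{\varepsilon|\bW|_{T_0}<\epsilon_0\}$,
\[
\sup_{t\le T_0}\|u^{\nu,\varepsilon}(t)-\bar u(t)\|\le C\big(\nu^{1/4}+\varepsilon|\bW|_{T_0}\big).
\]
\end{cor}

\begin{rmk}
By \eqref{bounds}, $\nu\int_0^\tau\|Du^\nu\|^2dt\le C\sqrt\nu$, so Kato's condition holds up to $\tau$. The filtration is arbitrary, so the theorem applies to every martingale solution satisfying \eqref{energy}. The noise need not be small or divergence free, and $\uin$ need not vanish on $\partial\cD$.
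\end{rmk}

\begin{rmk}
The result is local in time and requires analyticity on all of $\bar\cD$, whereas the deterministic theorems of \cite{KVW20,BNNT} need it only near the boundary. We do not identify the profile of the boundary layer.
\end{rmk}

We end this section with two lemmas. For $0<\theta<1$, let $X_\theta=(H,\dom A)_{\theta,\infty}$, with norm
\[
\|f\|_\theta=\sup_{\delta>0}\delta^{-\theta}\|(I-e^{-\delta A})f\|\asymp\sup_{\delta>0}\delta^{1-\theta}\|Ae^{-\delta A}f\|
\]
(see \cite{BL76}). Let $\mathsf M$ be the space with norm $\|f\|_{\mathsf M}=\sup_{\delta>0}\delta^{-1/2}\|f\|_{L^2(\{\rho<\delta\})}$.

\begin{lem}\label{stokes}
\begin{enumerate}
\item[(a)] $H_1\subset X_{1/4}$ continuously, and $X_\sigma=(H,H_1)_{2\sigma,\infty}$.
\item[(b)] $\|f\|_{\mathsf M}\le C\|f\|_{1/4}$ and $\|f\|_V\le C\|f\|_{1/4}^{2/5}\|f\|_\beta^{3/5}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $f\in H_1$ and $\varphi=e^{-\delta A}g$, apply Green's formula to $(f,A\varphi)$ and use \eqref{trace} for $f$ and $D\varphi$. This gives
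\[
\|Ae^{-\delta A}f\|\le C\delta^{-1/2}\|f\|_{H^1}+C\delta^{-3/4}\|f\|^{1/2}\|f\|_{H^1}^{1/2}.
\]
The left side is also at most $\delta^{-1}\|f\|$. Hence $\|f\|_{1/4}^2\le C\|f\|\,\|f\|_{H^1}$. Since also $X_{1/4}=(H,V)_{1/2,\infty}$, we have
\[
(H,H_1)_{1/2,1}\subset X_{1/4}\subset(H,H_1)_{1/2,\infty}.
\]
The reiteration theorem yields $X_\sigma=(H,X_{1/4})_{4\sigma,\infty}=(H,H_1)_{2\sigma,\infty}$.

(b) Put $f_\delta=e^{-\delta^2A}f$. By Hardy's inequality,
\[
\|f\|_{L^2(\{\rho<\delta\})}\le\|f-f_\delta\|+C\delta\|Df_\delta\|\le C\delta^{1/2}\|f\|_{1/4}.
\]
Finally, $(X_{1/4},X_\beta)_{3/5,1}=(H,\dom A)_{1/2,1}\subset V$.
\end{proof}

Let $Z_1,\dots,Z_m$ be a list of the fields $\rho e_j$ and $Z_{ij}=\partial_i\rho\,e_j-\partial_j\rho\,e_i$. They are analytic and tangent to $\partial\cD$. We identify them with derivations, denote by $Z^I$ a product of $|I|$ of them, and set $|f|_E=\|f\|_E+\sum_l\|Z_lf\|_E$. Every vector field $a$ satisfies
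\begin{equation}\label{frame}
(\rho+|\nabla\rho|^2)\,a=a_j\,\partial_i\rho\,Z_{ij}+\Big(a_j+\frac{a\cdot\nabla\rho}{\rho}\,\partial_j\rho\Big)\rho e_j .
\end{equation}
We write this as $a=c_l(a)Z_l$. The $c_l(a)$ are smooth if $a$ is smooth and tangent to $\partial\cD$.

\begin{lem}\label{conormal}
We have $\|f\|_{L^\infty}\le C\sum_{|I|\le2}\|Z^If\|_{\mathsf M}$. Moreover, for $a\in H$,
\begin{gather*}
\|(a\cdot\nabla)b\|\le C\min\big\{|a|_{L^\infty}|b|_{L^2},\,|a|_{L^2}|b|_{L^\infty}\big\},\qquad
\|(a\cdot\nabla)b\|_{H^3}\le C|a|_{H^3}|b|_{H^3}.
\end{gather*}
\end{lem}

\begin{proof}
Use local coordinates $(x',\rho)$ near the boundary. By \eqref{frame}, $\partial_{x'}$ and $\rho\partial_\rho$ are smooth combinations of the $Z_l$. Rescale the layer $\delta<\rho<2\delta$ to unit width and apply the embedding $H^2\subset L^\infty$. Together with the interior embedding, this proves the first bound.

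If $a\in H$, then $\dv a=0$ gives
\[
\partial_j(a\cdot\nabla\rho)=Z_{ij}a_i+a_i\partial_i\partial_j\rho ,
\]
and $a\cdot\nabla\rho$ has zero trace. Hardy's inequality therefore gives $\|c_l(a)\|_E\le C|a|_E$ for $E=L^2,L^\infty,H^3$. It remains to write $(a\cdot\nabla)b=c_l(a)Z_lb$ and recall that $H^3$ is an algebra.
\end{proof}

\section{The Stokes equation with a rough free term}\label{s3}

In this section $\nu>0$, $\mu\ge0$ and $T\le1$, and all constants are absolute. Put
\[
S(\delta)=e^{-\delta\nu A},\qquad\kappa(t)=(\nu t)^{1/4}e^{\mu t},\qquad\ell(t)=\frac{t}{1+\mu t}.
\]
For $p\in C([0,T];H)$ define
\[
[p]=\sup_{0<t-s\le\ell(t)/2}\frac{\|p_{s,t}\|}{\kappa(t)}\Big(\frac{\ell(t)}{t-s}\Big)^\beta,\qquad
\{p\}_\theta=\sup_{0<t\le T}\frac{(\nu\ell(t))^\theta\|p(t)\|_\theta}{\kappa(t)} .
\]
Both quantities decrease as $\mu$ increases. The second is the best constant in
\[
\|(I-S(\delta))p(t)\|\le\{p\}_\theta\,\kappa(t)\big(\delta/\ell(t)\big)^\theta,\qquad\delta>0 .
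\]

\begin{lem}\label{young}
Let $p(0)=0$ and $[p]<\infty$. Then, for all $0\le s<t\le T$,
\begin{equation}\label{chain}
\|p(t)\|\le C[p]\kappa(t),\qquad\|p_{s,t}\|\le C[p]\kappa(t)\big((t-s)/\ell(t)\big)^\beta .
\end{equation}
If $\mathcal G\in C^\alpha([0,T];\cL(H))$, then the Young integral $\int_0^t\mathcal G\,dp$, improper at zero, exists, and $[\int_0^\cdot\mathcal G\,dp]\le C\|\mathcal G\|_{C^\alpha}[p]$.
\end{lem}

\begin{proof}
Let $t_0=t$ and $t_{j+1}=t_j-\ell(t_j)/2$. Then $t_j\downarrow0$. Since $\kappa'/\kappa\ge1/(4\ell)$ and $\ell$ is increasing, $\kappa(t_{j+1})\le e^{-1/8}\kappa(t_j)$. Summing the increments gives the first bound in \eqref{chain}, and the second follows.

On $[t-\ell(t)/2,t]$ we have $\ell\ge\ell(t)/2$. So $p$ is $\beta$-H\"older there, with constant $C[p]\kappa(t)\ell(t)^{-\beta}$. Young's inequality applies because $\alpha+\beta>1$, and the same summation gives convergence at zero.
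\end{proof}

The next lemma adapts the classical H\"older estimates for analytic semigroups (see \cite{Lu95}) to these weights.

\begin{lem}\label{model}
Let $h:[0,T]\to H$ be H\"older continuous. Suppose that $\|h(0)\|_{1/4}\le c$ and
\begin{equation}\label{hyp}
\|(I-S(\delta))h_{s,t}\|\le c\,\kappa(t)\big(\delta/\ell(t)\big)^\beta\qquad\text{for }0\le s<t\le T,\ \delta\ge t-s .
\end{equation}
Then the equation
\[
y(t)+\Lambda(t)=h(t),\qquad\Lambda(t)=\nu A\int_0^ty\,ds,
\]
has a unique solution $y\in C([0,T];H)$, and $\{y\}_\beta+[\Lambda]\le Cc$.
\end{lem}

\begin{proof}
The function $Y=\int_0^\cdot y\,ds$ solves $Y'+\nu AY=h$ with $Y(0)=0$. For H\"older continuous $h$ this problem has a unique strict solution \cite[Ch.~4]{Lu95}. Duhamel's formula gives $y(0)=h(0)$ and
\begin{equation}\label{duh}
y(t)=S(t-s)\big(y(s)+h_{s,t}\big)+\int_s^t\nu AS(t-s')h_{s',t}\,ds' .
\end{equation}
By the spectral theorem, for $\delta,a>0$,
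\begin{align*}
\|(I-S(\delta))S(a)f\|&\le(\delta/a)\|(I-S(a))f\|,\\
\|\nu AS(a)f\|&\le a^{-1}\|(I-S(a))f\|,\\
\|(I-S(\delta))\nu AS(a)f\|&\le2a^{-1}\min\{1,\delta/a\}\|(I-S(a))f\|.
\end{align*}
Take $s=0$ in \eqref{duh}, apply $I-S(\delta)$, and write $\kappa=\kappa(t)$, $\ell=\ell(t)\le t$. We estimate the three resulting terms.

The term containing $h(0)$ is at most $c(\nu t)^{1/4}\min\{\delta/t,(\delta/t)^{1/4}\}\le c\kappa(\delta/\ell)^\beta$. The term containing $h_{0,t}$ is at most $c\kappa(\delta/\ell)^\beta$: for $\delta\ge t$ this is \eqref{hyp}, and for $\delta<t$ it follows from the first spectral bound. The integral is at most
\[
2c\kappa\ell^{-\beta}\int_0^\infty a^{\beta-1}\min\{1,\delta/a\}\,da\le Cc\kappa(\delta/\ell)^\beta .
\]
Thus $\{y\}_\beta\le Cc$. Next, \eqref{duh} implies
\[
\Lambda_{s,t}=(I-S(t-s))\big(y(s)+h_{s,t}\big)-\int_s^t\nu AS(t-s')h_{s',t}\,ds' .
\]
If $t-s\le\ell(t)/2$, then $\ell(s)\ge\ell(t)/2$. The bound on $\{y\}_\beta$, \eqref{hyp} and the second spectral bound show that each term is at most $Cc\kappa((t-s)/\ell)^\beta$.
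\end{proof}

\section{The equation along the flow of the noise}\label{s4}

Let $\phi$ be a $C^5$ diffeomorphism of $\bar\cD$ close to the identity. Put $J=\det D\phi$ and $F=J^{-1}D\phi$. The Piola transform $\Pi=\Pi_\phi$, defined by $(\Pi a)\circ\phi=Fa$, is an isomorphism of each of $H$, $H_1$, $H_3$, $V$ and $\dom A$. We have $\Pi_{\phi\circ\psi}=\Pi_\phi\Pi_\psi$, and the adjoint in $H$ satisfies $\Pi^*Pf=P[(D\phi)^Tf\circ\phi]$.

With $N_k=M_k-(D\xi_k)^T$, define
\begin{align*}
\cM a&=\Pi^*\Pi a=P[JF^TFa],\\
\cN_ka&=\Pi^*PN_k\Pi a=P[JF^T(N_k\circ\phi)Fa],\\
\cQ(a,b)&=\Pi^*P[(\Pi a\cdot\nabla)\Pi b]=P[F^T(a\cdot\nabla)(Fb)].
\end{align*}
The operator $\cA=\Pi^*A\Pi\in\cL(\dom A,H)$ is associated with the symmetric form
\[
\int_\cD J\,\big[D(Fa)(D\phi)^{-1}\big]:\big[D(Fb)(D\phi)^{-1}\big]\,dx .
\]
Define $\cK\in\cL(H)$ by
\begin{equation}\label{K}
(\cK a,Ab)=(a,\cA b),\qquad a\in H,\ b\in\dom A .
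\end{equation}
By symmetry, $\cK=A^{-1}\cA$ on $\dom A$.

The explicit formulas make sense for all $\phi$ in a small ball about the identity in $C^5(\bar\cD;\mathbb C^d)$, and at the center $\cM=\cK=I$. On such a ball, $\cM^{\pm1}$ and $\cN_k$ are bounded holomorphic functions of $\phi$ with values in
\[
\mathfrak L=\cL(H)\cap\cL(H_1)\cap\cL(H_3),
\]
and so are $\cK^{\pm1}$ with values in $\cL(H)\cap\cL(\dom A)$. By interpolation, $\cK^{\pm1}$ act on $V$ and on every $X_\theta$. By Lemma \ref{stokes}(a), $\mathfrak L\subset\cL(X_\sigma)$.

For small $z\in\mathbb C^m$, with $|z|=\max_l|z_l|$, let $\Psi_z$ be the time-one map of the field $z_lZ_l$. It is holomorphic in $(z,x)$ near $\{0\}\times\bar\cD$. For real $z$ it is a diffeomorphism of $\bar\cD$, and we put $\Gamma_z=\Pi_{\Psi_z}$. Consider the rough differential equations
\begin{equation}\label{rde}
\begin{aligned}
d\phi&=\xi_k\circ\phi\;d\bW^k,&\phi(0)&=\Psi_z,\\
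d\cU&=-\cN_k\cM^{-1}\cU\,d\bW^k,&\cU(0)&=I,\\
d\eta&=-\cU^{-1}P[(D\phi)^Tg_k\circ\phi]\,d\bW^k,\quad&\eta(0)&=P[(D\Psi_z)^T\uin\circ\Psi_z],
\end{aligned}
\end{equation}
in $C^5\times\mathfrak L\times H_3$. From now on $\cM,\cN_k,\cQ,\cK$ are evaluated at $\phi(t,z)$, and
\[
\cE=\cK\cM^{-1}\cU .
\]

We use the local existence theorem for rough differential equations in Banach spaces \cite[Ch.~8]{FH20}. It states that if the vector fields have three bounded derivatives on a ball about the initial value, $T\le1$, and $|\bW|_T$ is small enough, then there is a unique solution. This solution is continuous in $\bW$ and differs from its initial value by at most $C|\bW|_T$ in $C^\alpha$.

\begin{lem}\label{flow}
Let $R$ and $\epsilon_0$ be small, $T\le1$ and $|\bW|_T\le\epsilon_0$. Then the solution of \eqref{rde} is a bounded holomorphic function of $|z|<R$ with values in $C^\alpha([0,T];C^5\times\mathfrak L\times H_3)$. It differs from its initial value by at most $C|\bW|_T$, and
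\begin{equation}\label{small}
\epsilon_1:=\sup_{|z|<R}\Big(\|\cE-I\|_{C^\alpha(\cL(H)\cap\cL(X_\sigma))}+\|\cU-I\|_{C^\alpha(\cL(H))}\Big)\le C(R+\epsilon_0).
\end{equation}
For real $z$, with a subscript indicating the value of the parameter,
\begin{equation}\label{cov}
\begin{gathered}
\cM_z=\Gamma_z^*\cM_0\Gamma_z,\qquad\cU_z\Gamma_z^*=\Gamma_z^*\cU_0,\qquad\eta_z=\Gamma_z^*\eta_0,\\
\cQ_z(a,b)=\Gamma_z^*\cQ_0(\Gamma_za,\Gamma_zb),\qquad(\cK_za,Ab)=(\cK_0\Gamma_za,A\Gamma_zb).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
By Assumption \ref{ass}, the vector fields in \eqref{rde} are bounded and holomorphic near $(\mathrm{id},I,\uin)$. The initial value lies within $C|z|$ of that point. Apply the quoted theorem in the Banach space of bounded holomorphic functions of $|z|<R$. This gives the first assertions.

For real $z$, uniqueness gives $\phi(t,z)=\phi(t,0)\circ\Psi_z$. Here $\phi(t,0)$ is the Stratonovich flow of the tangent fields $\xi_k$, hence a diffeomorphism of $\bar\cD$. Therefore $\Pi_{\phi(t,z)}=\Pi_{\phi(t,0)}\Gamma_z$. This gives the relations for $\cM,\cQ,\cK$, and also $\cN_{k,z}=\Gamma_z^*\cN_{k,0}\Gamma_z$. The relations for $\cU$ and $\eta$ then follow from uniqueness for the second equation in \eqref{rde}.
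\end{proof}

The following lemma reduces \eqref{weak} to an equation without stochastic integrals. In it $z=0$, and $\tau\le1$ is a stopping time with $|\bW|_\tau\le\epsilon_0$.

\begin{lem}\label{back}
Let $\bar\zeta$ be a real, adapted, continuous $H$-valued process, vanishing at zero and locally $\beta$-H\"older on $(0,\tau]$. Put $v=\cM^{-1}\cU(\eta+\bar\zeta)$. Suppose that $v$ has bounded paths in $L^2(0,\tau;V)$ if $\nu>0$ (bounded meaning in $L^\infty((0,\tau)\times\cD)$), and paths in $C([0,\tau];H_3)$ if $\nu=0$. If
\begin{equation}\label{reduced}
\int_0^t\cU\,d\bar\zeta=-\int_0^t\cQ(v,v)\,ds-\nu A\int_0^t\cK v\,ds ,
\end{equation}
where the last term is omitted for $\nu=0$, then $u=\Pi_{\phi}v$ satisfies \eqref{weak}.
\end{lem}

\begin{proof}
Put $\cV=\Pi\cM^{-1}\cU=(\Pi^*)^{-1}\cU$, so that $u=\cV(\eta+\bar\zeta)$. Let $\varphi\in H\cap C^\infty(\bar\cD)$. The chain rule applied to $\Pi^{-1}\varphi=J(D\phi)^{-1}\varphi\circ\phi$ gives $d(\Pi^{-1}\varphi)=\Pi^{-1}L_k\varphi\,d\bW^k$, where
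\begin{equation}\label{Lie}
L_k\varphi=(\xi_k\cdot\nabla)\varphi-(D\xi_k)\varphi+(\dv\xi_k)\varphi .
\end{equation}
The field $L_k\varphi$ is a derivative of Piola transforms of $\varphi$, so it belongs to $H$. Since $B_k^*=-L_k+N_k^T$ and $\cM^{-1}\cN_k^*\Pi^{-1}=\Pi^{-1}PN_k^T$, the process $\cV^*\varphi=\cU^*\Pi^{-1}\varphi$ and the process $\eta$ satisfy
\[
d(\cV^*\varphi)=-\cV^*PB_k^*\varphi\,d\bW^k,\qquad d\eta=-\cV^{-1}Pg_k\,d\bW^k .
\]
The operators $PB_k^*$ preserve $H\cap C^\infty(\bar\cD)$. Rough integrals of adapted controlled processes coincide with Stratonovich integrals \cite[Ch.~5]{FH20}. Hence $\eta$ and $\cV^*\varphi$ are continuous $H$-valued semimartingales, and
\[
d(\cV^*\varphi)=-\cV^*PB_k^*\varphi\,dW^k+\tfrac12\cV^*PB_k^*PB_k^*\varphi\,dt .
\]

Apply It\^o's product rule to $(\eta,\cV^*\varphi)$. For $(\bar\zeta,\cV^*\varphi)$, split each increment into two terms. On an interval away from zero, the resulting Riemann sums converge to the It\^o integral $\int(\bar\zeta,d\cV^*\varphi)$ and the Young integral $\int(\cV^*\varphi,d\bar\zeta)$. Adding, we obtain
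\begin{align*}
d(u,\varphi)={}&(\cV^*\varphi,d\bar\zeta)-\big[(u,PB_k^*\varphi)+(g_k,\varphi)\big]dW^k\\
&+\tfrac12\big[(u,PB_k^*PB_k^*\varphi)+(g_k,PB_k^*\varphi)\big]dt .
\end{align*}
As $u\in H_1$ for almost every $t$ and $\xi_k$ is tangent, the two brackets equal $(G_k(u),\varphi)$ and $(G_k(u),B_k^*\varphi)$.

Now let $\varphi\in V$ as well. The right side of \eqref{reduced} is absolutely continuous in $V'$, and $\Pi^{-1}\varphi$ is continuous in $V$. By \eqref{K},
\[
(\cV^*\varphi,d\bar\zeta)=(\Pi^{-1}\varphi,\cU\,d\bar\zeta)=-\big[((u\cdot\nabla)u,\varphi)+\nu(Du,D\varphi)\big]dt .
\]
Let the left endpoint tend to zero and use the density of smooth fields in $V$.
\end{proof}

\section{Power series and the Euler equation}\label{s5}

In this section and the next we fix a path with $|\bW|_T\le\epsilon_0$, a radius $r\le R/2$, and $\lambda\ge1$ with $\lambda T\le1$. Constants may depend on $R$ and $r$, but not on $\nu,\lambda,T$ or the path.

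Let $f=\sum_{\gamma\in\mathbb N_0^m}f_\gamma(t)z^\gamma$ be a series whose coefficients are measurable in $t$. With $\ga=1+|\gamma|$, set
\[
\tn f_{E,n}=\sum_\gamma\ga^nr^{|\gamma|}\sup_{0<t\le T}e^{-\lambda|\gamma|t}\|f_\gamma(t)\|_E .
\]
If this is finite, the series converges for $|z|\le r/e$. Call an operator-valued function a \emph{coefficient} if it is holomorphic in $|z|<2r$ and bounded uniformly in $(t,z)$. By Cauchy's estimates and $\langle\gamma+\gamma'\rangle\le\ga\langle\gamma'\rangle$, multiplication by a coefficient is bounded in each of these norms. Moreover, since $\lambda T\le1$, for $n\ge1$ we have
\begin{equation}\label{CK}
\tn{\partial_{z_l}f}_{E,n-1}\le\frac er\tn f_{E,n},\qquad\Big|\!\Big|\!\Big|\int_0^\cdot f\,ds\Big|\!\Big|\!\Big|_{E,n}\le\frac2\lambda\tn f_{E,n-1}.
\end{equation}

An $H$-valued series is \emph{covariant} if $f(t,z)=\Gamma_z^*f(t,0)$ for real $|z|\le r/e$. It is \emph{contravariant} if $f(t,z)=\Gamma_z^{-1}f(t,0)$ for these $z$. Both conditions define closed subspaces. By \eqref{cov}, $\eta$ is covariant and $\cU^{\pm1}$ preserve covariance. Also, $\cM^{-1}$ maps covariant series to contravariant ones, and $\cQ$ maps contravariant pairs to covariant series. Put
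\[
\tn f_*=\tn{(\nu t)^{-1/4}f}_{H,3},\qquad\mathsf N(w)=\tn{(\nu t)^{-1/4}w}_{H,4}+\tn w_{X_{1/4},3}.
\]

\begin{lem}\label{bilinear}
Let $R$ be small and let $v,v',w,w'$ be contravariant. Then
\begin{equation}\label{Z}
\tn{Z^Iv}_{E,n-|I|}\le C\tn v_{E,n}\qquad\text{for }|I|\le n\le4,\quad E=L^2,\mathsf M,H^3,
\end{equation}
and
\begin{align}
\tn{\cQ(v,v')}_{H_3,3}&\le C\tn v_{H_3,4}\tn{v'}_{H_3,4},\label{Q1}\\
\tn{\cQ(v,w)}_*+\tn{\cQ(w,v)}_*&\le C\tn v_{H_3,4}\,\mathsf N(w),\label{Q2}\\
\tn{\cQ(w,w')}_*&\le C\,\mathsf N(w)\,\mathsf N(w').\label{Q3}
\end{align}
\end{lem}

\begin{proof}
Let $Y_l=(D\Psi_z)^{-1}\partial_{z_l}\Psi_z$. These fields are tangent to $\partial\cD$ for real $z$, and hence for complex $z$. They equal $Z_l$ at $z=0$. By \eqref{frame},
\[
Y_l=Z_l+c_i(Y_l-Z_l)Z_i ,
\]
where the coefficients are smooth in $x$, holomorphic in $z$, and $O(|z|)$. For small $R$ we can therefore solve for the $Z_i$ in terms of the $Y_l$.

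For real $z$, contravariance means that
\[
\tilde v:=(\det D\Psi_z)^{-1}D\Psi_z\,v(t,z)=v(t,0)\circ\Psi_z .
\]
So $\partial_{z_l}\tilde v=(Y_l\cdot\nabla)\tilde v$ in the sense of distributions. Solving for $Z_iv$ and iterating, we find
\[
Z^Iv=\sum_{|\gamma|\le|I|}c_{I\gamma}\,\partial_z^\gamma v ,
\]
with matrices $c_{I\gamma}$ that are smooth in $x$ and are coefficients. The identity holds for small real $z$, hence as an identity of series. Now \eqref{Z} follows from \eqref{CK}.

The Taylor coefficients of $v,v',w,w'$ belong to $H$, so Lemma \ref{conormal} applies to each pair of them. Together with \eqref{Z} it gives \eqref{Q1}. It also gives \eqref{Q2}, where we use $|v_\gamma|_{L^\infty}\le C\|v_\gamma\|_{H^3}$.

For \eqref{Q3}, note that Lemmas \ref{conormal} and \ref{stokes}(b) and \eqref{Z} imply
\[
\sum_{|I|\le1}\tn{Z^Iw}_{L^\infty,0}\le C\tn w_{\mathsf M,3}\le C\,\mathsf N(w).
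\]
In the product of $w_\gamma$ and $w'_{\gamma'}$, estimate the factor of larger degree in $|\cdot|_{L^2}$ and the other in $|\cdot|_{L^\infty}$. Since $\langle\gamma+\gamma'\rangle^3\le8\max\{\ga,\langle\gamma'\rangle\}^3$, summation gives \eqref{Q3}.
\end{proof}

\begin{lem}\label{euler}
There is $\lambda_0\ge1$ such that for $T\le1/\lambda_0$ the equation
\begin{equation}\label{E}
\zeta^0(t)=\eta(t)-\int_0^t\cU^{-1}\cQ(v^0,v^0)\,ds,\qquad v^0=\cM^{-1}\cU\zeta^0,
\end{equation}
has a covariant solution. The functions $\zeta^0$ and $v^0$ are holomorphic in $|z|<R/6$ with values in $C^\alpha([0,T];H_3)$, and are bounded there by a constant $C$.
\end{lem}

\begin{proof}
Take $r=R/2$ and $\lambda=\lambda_0$. Then $\tn\eta_{H_3,4}\le C_0$. By \eqref{CK} and \eqref{Q1}, if $\lambda_0$ is large, the right side of \eqref{E} is a $\frac12$-contraction of the covariant ball $\tn\zeta_{H_3,4}\le2C_0$ into itself. At the fixed point, the integrand is bounded in $H_3$ for $|z|\le R/(2e)$. Since $R/6<R/(2e)$, the last assertion follows from Lemma \ref{flow}.
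\end{proof}

\section{The linear equation with variable coefficients}\label{s6}

From now on $r=R/12$ and $\lambda\ge\lambda_0$. Put $y^0=\cK v^0$. By Lemmas \ref{euler} and \ref{stokes}(a) and Cauchy's estimates,
\begin{equation}\label{y0}
\tn{v^0}_{H_3,4}+\sum_\gamma\ga^4r^{|\gamma|}\|y^0_\gamma\|_{C^\alpha(X_{1/4})}\le C .
\end{equation}
Subtracting \eqref{E} from \eqref{reduced}, with $\eta+\bar\zeta=\zeta^0+p$, leads to an equation of the form
\begin{equation}\label{L}
\int_0^t\cU\,dp+\nu A\int_0^t(y^0+\cE p)\,ds=\int_0^tf\,ds,\qquad p(0)=0 .
\end{equation}

\begin{thm}\label{linear}
There is $\epsilon_*>0$, depending only on $m$, with the following property. Suppose that $\epsilon_1\le\epsilon_*$ in \eqref{small}. Then for every covariant $f$ with $\tn f_*<\infty$, equation \eqref{L} has a covariant solution $p$, and $w[f]=\cM^{-1}\cU p$ satisfies
\begin{equation}\label{lin1}
\mathsf N(w[f])\le C_1\big(1+\lambda^{-1}\tn f_*\big),\qquad\mathsf N(w[f]-w[f'])\le C_1\lambda^{-1}\tn{f-f'}_* .
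\end{equation}
At $z=0$, the function $p$ is locally $\beta$-H\"older on $(0,T]$, and
\begin{equation}\label{lin2}
\|y^0(t)+\cE p(t)\|_\beta\le C_1\big(1+\lambda^{-1}\tn f_*\big)(\nu t)^{1/4-\beta}.
\end{equation}
\end{thm}

\begin{proof}
We measure the Taylor coefficient of index $\gamma$ by the quantities of Section \ref{s3} with $\mu=\lambda|\gamma|$. Then
\begin{equation}\label{ell}
\ell(t)\le(\lambda\ga)^{-1}\le1,\qquad t/\ell(t)\le\ga .
\end{equation}
Put $n_\gamma(p)=[p_\gamma]+\{p_\gamma\}_\sigma$. We work in the Banach space of series vanishing at $t=0$, with norm
\[
n(p)=\sum_\gamma\ga^4r^{|\gamma|}n_\gamma(p).
\]
The proof has three steps.

\medskip
\emph{Step 1. The iteration.} Given $p$, set
\[
h^1=y^0+(\cE-I)p,\qquad h^2=\int_0^\cdot f\,ds-\int_0^\cdot(\cU-I)\,dp .
\]
Let $y$ solve $y+\Lambda=h^1+h^2$, $\Lambda=\nu A\int_0^\cdot y\,ds$, one Taylor coefficient at a time, and put
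\[
\tilde p=y-h^1=h^2-\Lambda .
\]
Fixed points of $p\mapsto\tilde p$ are exactly the solutions of \eqref{L}.

Let $e_\gamma$ be the sum of the norms, as in \eqref{small}, of the coefficients of $z^\gamma$ in $\cE-I$ and $\cU-I$. Then $e_\gamma\le2\epsilon_1R^{-|\gamma|}$. Define
\[
c_\gamma=\|y^0_\gamma\|_{C^\alpha(X_{1/4})}+\sum_{\gamma'+\gamma''=\gamma}e_{\gamma'}n_{\gamma''}(p)+\frac1{\lambda\ga}\sup_t\frac{\|f_\gamma(t)\|}{\kappa(t)} .
\]
We claim that $h^1_\gamma+h^2_\gamma$ satisfies the hypotheses of Lemma \ref{model} with $c=Cc_\gamma$. It is H\"older continuous by \eqref{chain}, and its initial value is $y^0_\gamma(0)$. To check \eqref{hyp}, let $\delta\ge t-s$ and write $\kappa=\kappa(t)$, $\ell=\ell(t)$.

Lemma \ref{young}, monotonicity in $\mu$ and \eqref{ell} give $[h^2_\gamma]\le Cc_\gamma$. So $h^2_\gamma$ satisfies \eqref{hyp} by \eqref{chain}. Next, since $\alpha>\beta-\frac14$,
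\[
\|(I-S(\delta))(y^0_\gamma)_{s,t}\|\le c_\gamma(\nu\delta)^{1/4}(t-s)^\alpha\le c_\gamma\kappa(\delta/\ell)^\beta .
\]
Finally, let $\mathcal G=(\cE-I)_{\gamma'}$ and $q=p_{\gamma''}$, where $\gamma'+\gamma''=\gamma$. Write
\[
(\mathcal Gq)_{s,t}=\mathcal G_{s,t}\,q(t)+\mathcal G(s)\,q_{s,t}.
\]
The second term has norm at most $Ce_{\gamma'}n_{\gamma''}(p)\kappa(\delta/\ell)^\beta$ by \eqref{chain}. For the first we use the action of $\mathcal G$ on $X_\sigma$:
\[
\|(I-S(\delta))\mathcal G_{s,t}q(t)\|\le e_{\gamma'}(t-s)^\alpha\,n_{\gamma''}(p)\,\kappa(\delta/\ell)^\sigma\le e_{\gamma'}n_{\gamma''}(p)\,\kappa(\delta/\ell)^\beta .
\]
This proves the claim.

\medskip
\emph{Step 2. The estimates.} Lemma \ref{model} gives
\begin{equation}\label{ybeta}
\{y_\gamma\}_\beta+[\tilde p_\gamma]\le Cc_\gamma .
\end{equation}
Since $y-y^0=\tilde p+(\cE-I)p$, \eqref{chain} yields $\|(y-y^0)_\gamma(t)\|\le Cc_\gamma\kappa$. For $\delta\le\ell$, apply \eqref{ybeta} to $y_\gamma$, and apply the bound $(\nu\delta)^{1/4}\le\kappa(\delta/\ell)^{1/4}$ to $y^0_\gamma\in X_{1/4}$. Altogether,
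\begin{equation}\label{key}
\|(I-S(\delta))(y-y^0)_\gamma(t)\|\le Cc_\gamma\kappa\min\{1,(\delta/\ell)^{1/4}\},\qquad\delta>0 .
\end{equation}
As $\sigma<1/4$, this gives $\{(y-y^0)_\gamma\}_\sigma\le Cc_\gamma$. Hence $n_\gamma(\tilde p)\le Cc_\gamma$, with an absolute constant. Summing and using \eqref{y0}, we obtain
\[
n(\tilde p)\le C\sum_\gamma\ga^4r^{|\gamma|}c_\gamma\le C(m)\epsilon_1n(p)+C\big(1+\lambda^{-1}\tn f_*\big).
\]
The map $p\mapsto\tilde p$ is affine, and its linear part is obtained by taking $y^0=f=0$. It is therefore a contraction when $\epsilon_1\le\epsilon_*:=1/(2C(m))$. At the fixed point,
\[
\sum_\gamma\ga^4r^{|\gamma|}c_\gamma\le C\big(1+\lambda^{-1}\tn f_*\big),\qquad y-y^0=\cE p=\cK w .
\]
By \eqref{key} and \eqref{ell},
\[
\|(\cK w)_\gamma(t)\|\le Cc_\gamma(\nu t)^{1/4}e^{\lambda|\gamma|t},\qquad\|(\cK w)_\gamma(t)\|_{1/4}\le Cc_\gamma\ga^{1/4}e^{\lambda|\gamma|t}.
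\]
Since $\cK^{-1}$ is a coefficient on $H$ and on $X_{1/4}$, the first bound in \eqref{lin1} follows. The second is the same estimate with $y^0=0$. The assertions at $z=0$ are \eqref{ybeta} for $\gamma=0$.

\medskip
\emph{Step 3. Covariance.} Fix a real $z$ with $|z|\le r/e$, and regard \eqref{L} as a single equation with coefficients $\cU(\cdot,z)$ and $\cE(\cdot,z)$. Steps 1 and 2, with $\mu=0$ and no expansion in $z$, show that it has at most one solution for which $[p]+\{p\}_\sigma$ is finite.

The sum $p(\cdot,z)$ is such a solution. Indeed, the norm of $p_\gamma$ for $\mu=0$ is at most $Ce^{|\gamma|}\ga\,n_\gamma(p)$ by \eqref{chain} and \eqref{ell}, and $A$ is closed.

The function $\Gamma_z^*p(\cdot,0)$ is another. To see this, test the equation at the parameter $0$ with $\Gamma_zb$, $b\in\dom A$, and use \eqref{cov}, the covariance of $f$ and the contravariance of $v^0$. Its norm is finite because $\Gamma_z^*$ is bounded on $H$ and $H_1$, hence on $X_\sigma$. So the two solutions coincide.
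\end{proof}

\section{Proof of Theorem \ref{main}}

Choose $R$ and $\epsilon_0$ so small that Lemmas \ref{flow} and \ref{bilinear} apply and $\epsilon_1\le\epsilon_*$. We proceed in three steps.

\medskip
\emph{Step 1. Construction.} Consider the map
\[
f\longmapsto\cQ(v^0,v^0)-\cQ\big(v^0+w[f],\,v^0+w[f]\big)
\]
on the covariant series with $\tn f_*\le\lambda$. Its values are covariant. By \eqref{lin1}, $\mathsf N(w[f])\le2C_1$ on this ball. By \eqref{Q2}, \eqref{Q3} and \eqref{y0}, there is a constant $C_2$, independent of $\lambda$ and $\nu$, such that the values have norm at most $C_2$ and the Lipschitz constant is at most $C_2/\lambda$. Set
\[
\lambda=\max\{\lambda_0,2C_2\},\qquad T_0=1/\lambda,\qquad T=\tau(\omega).
\]
The map then has a fixed point for every $\nu\in(0,1]$, and for every $\omega$ outside the null set on which $\bW$ is not defined.

From now on $z=0$. Put
\[
v^\nu=v^0+w,\qquad u^\nu=\Pi_\phi v^\nu,\qquad u^0=\Pi_\phi v^0 .
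\]
All the iterations above commute with complex conjugation of the Taylor coefficients and with restriction to $[0,t]$. Hence these processes are real and adapted.

\medskip
\emph{Step 2. The estimates.} We have $\mathsf N(w)\le2C_1$. By \eqref{Z} and Lemmas \ref{stokes}(b) and \ref{conormal},
\[
\sum_{|I|\le3}\|Z^Iw(t)\|\le C(\nu t)^{1/4},\qquad\|v^\nu(t)\|_{L^\infty}+\|v^\nu(t)\|_{1/4}\le C .
\]
By \eqref{lin2} and the boundedness of $\cK^{-1}$ on $X_\beta$, we have $\|v^\nu(t)\|_\beta\le C(\nu t)^{-5/12}$. Lemma \ref{stokes}(b) now gives
\[
\|v^\nu(t)\|_V\le C(\nu t)^{-1/4}.
\]
The operator $\rho^nD^n$ is a smooth combination of the $Z^I$ with $|I|\le n$. Moreover, $\phi^{\pm1}$ are bounded in $C^5$ and $\rho\circ\phi\asymp\rho$. This proves \eqref{upper} and \eqref{bounds}.

Since $u^\nu(t)$ vanishes on $\partial\cD$ for $t>0$, \eqref{trace} yields
\[
\|u^0(t)\|^2_{L^2(\partial\cD)}\le C\|u^\nu(t)-u^0(t)\|\,\|u^\nu(t)-u^0(t)\|_{H^1}\le C(\nu t)^{-1/4}\|u^\nu(t)-u^0(t)\| .
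\]
This is \eqref{lower}.

By \eqref{E} and \eqref{L}, Lemma \ref{back} applies to $\bar\zeta=\zeta^0-\eta$ with $\nu=0$, and to $\bar\zeta=\zeta^0-\eta+p$ with $\nu>0$. Thus $u^0$ is an Euler solution and $u^\nu$ satisfies \eqref{weak}. The drift of $u^\nu$ lies in $L^2(0,\tau;V')$ and its diffusion coefficient in $L^2(0,\tau;H)$. It\^o's formula for the square of the norm \cite{KR81} gives \eqref{energy} with equality. So $u^\nu$ is a Leray solution.

\medskip
\emph{Step 3. Uniqueness.} For $e\in H_1$ we have $L_ke\in H$ by density. By \eqref{Lie}, $B_k-L_k$ is multiplication by a smooth matrix. Hence $PB_ke-(\xi_k\cdot\nabla)e$ has norm at most $C\|e\|$. As $b_k$ is symmetric and $\xi_k$ is tangent, an integration by parts gives
\begin{equation}\label{noise}
|(PB_ke,b_ke)|\le C\|e\|^2 .
\end{equation}

Let $u'$ be a Leray solution and $e=u'-u^\nu$. Apply It\^o's product rule to $(e^{-\delta A}u',e^{-\delta A}u^\nu)$ and let $\delta\to0$. The only term not controlled by the energy norms is $((u'\cdot\nabla)u',e^{-2\delta A}u^\nu)$. The Stokes semigroup is bounded and strongly continuous on the solenoidal fields in $L^4$ \cite{Gi81}. So this term converges, and it is dominated by $C\|u'\|_V^2\|u^\nu\|_{L^4}$.

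Combining the resulting identity with \eqref{energy} for $u'$ and for $u^\nu$, we get
\[
\|e(t)\|^2+2\nu\int_0^t\|De\|^2ds\le\int_0^t\Big[2((e\cdot\nabla)e,u^\nu)+(PB_ke,b_ke)\Big]ds-\int_0^t(b_ke,e)\,dW^k_s .
\]
By \eqref{bounds} and \eqref{noise}, the bracket is at most $\nu\|De\|^2+C\nu^{-1}\|e\|^2$. Localization and Gronwall's inequality give $e=0$.

For the difference $e$ of an Euler solution and $u^0$, It\^o's formula gives the same relation with $\nu=0$ and with $-2((e\cdot\nabla)u^0,e)$ as the first term in the bracket. Since $Du^0$ is bounded, again $e=0$. This proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Repeat the construction with the rough path $(\varepsilon W,\varepsilon^2\mathbb W)$, whose norm is $\varepsilon|\bW|_t$. The constants are unchanged, and on the given event the stopping time equals $T_0$. By Theorem \ref{main}, $u^{\nu,\varepsilon}$ lies within $C\nu^{1/4}$ of the corresponding Euler solution $u^{0,\varepsilon}$, in $L^2$ and uniformly on $[0,T_0]$.

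The solution $\bar u$ is obtained from the zero rough path, for which $(\phi,\cU,\eta)$ is constant in time. By Lemma \ref{flow}, the coefficients in \eqref{E} for the two paths differ by at most $C\varepsilon|\bW|_{T_0}$. The two $\frac12$-contractions in Lemma \ref{euler} act on the same ball, so their fixed points differ by at most $C\varepsilon|\bW|_{T_0}$ as well. Finally, $\|\Pi_\phi a-a\|\le C\|\phi-\mathrm{id}\|_{C^1}\|a\|_{H^3}$. Hence $\|u^{0,\varepsilon}(t)-\bar u(t)\|\le C\varepsilon|\bW|_{T_0}$.
\end{proof}

\begin{rmk}
Analyticity in the interior is used to absorb the derivative lost in $\cQ$ at every point of $\cD$. It would be interesting to allow data and noise that are only smooth away from the wall, and to show that the rescaled difference $u^\nu-u^0$ converges to a solution of a stochastic Prandtl equation.
\end{rmk}

\begin{thebibliography}{99}
\small
\bibitem{An90} S. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.
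\bibitem{BNNT} C. Bardos, Trinh T. Nguyen, Toan T. Nguyen and E. S. Titi, The inviscid limit for the 2d Navier--Stokes equations in bounded domains, arXiv:2111.14782.
\bibitem{BL76} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
\bibitem{CT15} F. Cipriano and I. Torrecilla, Inviscid limit for 2D stochastic Navier--Stokes equations, \emph{Stochastic Process. Appl.} 125 (2015), 2405--2426.
\bibitem{DT09} K. Du and S. Tang, On the Dirichlet problem for backward parabolic stochastic partial differential equations in general smooth domains, arXiv preprint, 2009.
\bibitem{FH20} P. K. Friz and M. Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.
\bibitem{Gi81} Y. Giga, Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces, \emph{Math. Z.} 178 (1981), 297--329.
\bibitem{Go26a} D. Goodair, Anisotropic inviscid limit for the Navier--Stokes equations with transport noise between two plates, arXiv:2603.13199.
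\bibitem{Go26b} D. Goodair, Non-existence of strong solutions to the 2D stochastic Navier--Stokes equations with no-slip boundary, arXiv:2612.31331.
\bibitem{GC23} D. Goodair and D. Crisan, The zero viscosity limit of stochastic Navier--Stokes flows, arXiv:2305.18836.
\bibitem{GS26} D. Goodair and S. Sobczak, Ekman boundary layers under transport noise, arXiv:2609.22011.
\bibitem{Ho15} D. D. Holm, Variational principles for stochastic fluid dynamics, \emph{Proc. R. Soc. A} 471 (2015), 20140963.
\bibitem{Ka84} T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984, 85--98.
\bibitem{Kr94} N. V. Krylov, A $W^n_2$-theory of the Dirichlet problem for SPDEs in general smooth domains, \emph{Probab. Theory Related Fields} 98 (1994), 389--421.
\bibitem{KR81} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.
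\bibitem{KVW20} I. Kukavica, V. Vicol and F. Wang, The inviscid limit for the Navier--Stokes equations with data analytic only near the boundary, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 779--827.
\bibitem{Ku90} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
\bibitem{Lu95} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\bibitem{Lu21} E. Luongo, Inviscid limit for stochastic Navier--Stokes equations under general initial conditions, arXiv:2111.14189.
\bibitem{Ma14} Y. Maekawa, On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane, \emph{Comm. Pure Appl. Math.} 67 (2014), 1045--1128.
\bibitem{MaR12} N. Masmoudi and F. Rousset, Uniform regularity for the Navier--Stokes equation with Navier boundary condition, \emph{Arch. Ration. Mech. Anal.} 203 (2012), 529--575.
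\bibitem{MR04} R. Mikulevicius and B. L. Rozovskii, Stochastic Navier--Stokes equations for turbulent flows, \emph{SIAM J. Math. Anal.} 35 (2004), 1250--1310.
\bibitem{NN18} Toan T. Nguyen and Trinh T. Nguyen, The inviscid limit of Navier--Stokes equations for analytic data on the half-space, \emph{Arch. Ration. Mech. Anal.} 230 (2018), 1103--1129.
\bibitem{SC98} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I and II, \emph{Comm. Math. Phys.} 192 (1998), 433--461 and 463--491.
\bibitem{Te01} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, 2001.
\bibitem{WWZ17} C. Wang, Y. Wang and Z. Zhang, Zero-viscosity limit of the Navier--Stokes equations in the analytic setting, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 555--595.
\bibitem{WZ23} Y.-G. Wang and M. Zhao, On Kato's conditions for the inviscid limit of the two-dimensional stochastic Navier--Stokes equation, arXiv:2303.06578.
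\bibitem{WZ24} Y.-G. Wang and M. Zhao, Local and global existence for the stochastic Prandtl equation driven by multiplicative noises in two and three dimensions, arXiv:2408.04546.
\end{thebibliography}

\end{document}
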